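\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
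\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}

\title{The Bondal--Orlov Localization Conjecture Holds\\
up to Two Exceptional Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p:Y\to X$ be a proper morphism with $Rp_*\cO_Y\simeq\cO_X$, where $X$ is
a separated quasi-excellent noetherian scheme of finite dimension. We prove that
$Rp_*$ extends to a Verdier localization, up to direct summands, once two
exceptional objects are glued to $D^b(Y)$. There is no restriction on the fibers
or on the characteristic. For every resolution of a quasi-projective variety
with rational singularities in characteristic zero, this gives an equivalence
\[
\langle D^b(Y),E_1,E_2\rangle/\langle Z_1,Z_2\rangle\simeq D^b(X)
\]
for suitable objects $Z_1,Z_2$. The corresponding statement with one
exceptional object is equivalent to the Bondal--Orlov localization conjecture
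itself.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

The following conjecture goes back to the 2002 ICM address of Bondal and Orlov.
It predicts that the derived category of a rational singularity is a quotient of
the derived category of its resolution.

\begin{conj}[{\cite[Section~5]{BO02}, \cite[Conjecture~1.9]{Efi20}}]
\label{conj:BO}
For every resolution $p:Y\to X$ of a variety with rational singularities in
characteristic zero, $Rp_*$ identifies $D^b(X)$ with the Verdier quotient
$D^b(Y)/\Ker(Rp_*)$.
\end{conj}

The known cases restrict either the fibers or the singularities. Bondal,
Kapranov, and Schechtman treated fibers of dimension at most one
\cite[Theorem~2.14]{BKS18}. Shen and Sun treated fibers of dimension at most
two, and hence threefolds \cite{SS26}. Efimov handled certain blow-ups of smooth
centers \cite[Theorem~1.10]{Efi20}, and Pavic and Shinder handled quotient
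singularities \cite[Theorem~2.30]{PS21}. Most recently, Lank used the minimal
model program to settle all singularities of klt type
\cite[Corollary~1.3]{Lan26}.

Two weaker statements are available for arbitrary rational singularities in
characteristic zero. By a theorem of Mauri and Shinder, every object of $D^b(X)$
is obtained from pushforwards by shifts and cones
\cite[Theorem~1.2]{MS23}. By the main theorem of \cite{Efi20}, which does not
require rational singularities, $D^b(X)$ is a quotient of some category glued
from derived categories of smooth varieties. That construction uses the centers
of a resolution by smooth blow-ups, and the number of components depends on $X$.

We show that one never needs more than $D^b(Y)$ and two exceptional objects.
This holds in every dimension and characteristic, including mixed
characteristic, and $Y$ may be singular. Fix a commutative base ring $\Lambda$,
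for instance $\mathbb Z$ or a field. An object $E$ of a $\Lambda$-linear category
is \emph{exceptional} if $\RHom(E,E)\simeq\Lambda$.

\begin{theorem}\label{thm:main}
Let $p:Y\to X$ be a proper morphism of noetherian $\Lambda$-schemes such that
\begin{enumerate}
\item $D^b(Y)$ has a strong generator;
\item the unit $\cO_X\to Rp_*\cO_Y$ is invertible.
\end{enumerate}
Then there are a $\Lambda$-linear category with a semiorthogonal decomposition
\[
\cC=\langle D^b(Y),E_1,E_2\rangle,
\]
where $E_1$ and $E_2$ are exceptional, and a functor $\pi:\cC\to D^b(X)$
extending $Rp_*$ that is a Verdier localization up to direct summands. Its
kernel is generated, as a thick subcategory, by two objects.
\end{theorem}

Condition~(1) is automatic when $X$ is separated, quasi-excellent, and of finite
dimension \cite{Aok21}. In particular it holds for varieties over any field. If
$p$ is birational, the two new objects can be placed over the locus where $p$ is
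not an isomorphism (Remark~\ref{rem:support}). In the setting of the conjecture,
direct summands are not needed.

\begin{corollary}\label{cor:rational}
Let $X$ be a quasi-projective variety with rational singularities over a field
$k$ of characteristic zero, and let $p:Y\to X$ be any resolution. Then $Rp_*$
extends to a functor $\pi$ on a smooth $k$-linear category
$\cC=\langle D^b(Y),E_1,E_2\rangle$, with $E_1$ and $E_2$ exceptional, such that
\[
\cC/\Ker(\pi)\xrightarrow{\ \sim\ }D^b(X).
\]
If $X$ is projective, then $\cC$ is also proper.
\end{corollary}

We do not decide Conjecture~\ref{conj:BO} itself. The next statement shows that
lowering the number two is equivalent to it. It also reduces the conjecture, for
each $p$, to a question about one morphism. The one-point extensions in~(3) are
recalled in Section~\ref{sec:extensions}; the category $\cC$ above is obtained by
two of them.

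\begin{theorem}\label{thm:criterion}
Under the hypotheses of Theorem~\ref{thm:main}, there is a morphism $\varphi$ in
$D^b(Y)$ with $Rp_*\varphi=0$ for which the following are equivalent:
\begin{enumerate}
\item $Rp_*:D^b(Y)\to D^b(X)$ is a Verdier localization up to direct summands;
\item $\varphi$ factors through an object $Z\in\Ker(Rp_*)$.
\end{enumerate}
Any such $Z$ generates $\Ker(Rp_*)$ as a thick subcategory. If $\Lambda$ is a
field, these conditions are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{2}
\item $Rp_*$ extends to a Verdier localization up to direct summands on some
one-point extension $\langle D^b(Y),E\rangle$.
\end{enumerate}
\end{theorem}

Shen and Sun construct a $t$-structure whose truncations preserve the kernel of
$Rp_*$. We use the standard truncations, which do not preserve it, and we study
the \emph{morphisms} killed by $Rp_*$ in place of the objects. The main step is
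that an exact functor which kills one suitable such morphism kills all of them
(Proposition~\ref{prop:one-morphism}). The object $E_1$ then supplies a
nullhomotopy of this morphism, and $E_2$ removes the ambiguity in the choice of
nullhomotopy.

The description of localizations by ideals of morphisms is due to Krause
\cite{Kra05}. The idea of trading cell attachments for exceptional objects comes
from Efimov's work on the Wall finiteness obstruction \cite{Efi23}.

\subsection{Notation}

For a noetherian scheme $X$, the symbols $D^b(X)$ and $D^+(X)$ stand for the
bounded and the bounded below derived categories of complexes with coherent
cohomology. We use only the standard $t$-structure, with subcategories
$D^{\le b}$, $D^{\ge a}$, $D^{[a,b]}$ and truncations $\tau^{\le b}$,
$\tau^{>b}$.

Unless we say otherwise, a \emph{category} is a small idempotent complete
$\Lambda$-linear stable $\infty$-category, or equivalently a dg category over
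$\Lambda$ up to Morita equivalence. Functors are exact and $\Lambda$-linear. We
write $\Fun(\cC,\cE)$ for the category of functors and $\Map(\cC,\cE)$ for its
underlying space. In a semiorthogonal decomposition there are no morphisms from
right to left, and an exceptional object stands for the thick subcategory it
generates.

For objects $Z_1,\dots,Z_r$ of $\cC$, let
$(\cC/\langle Z_1,\dots,Z_r\rangle)^\natural$ be the idempotent completion of the
quotient by the thick subcategory they generate. Functors out of it form the
full subcategory of $\Fun(\cC,\cE)$ of functors killing all $Z_i$. Morphisms
between objects coming from $\cC$ are given by the usual roofs
\cite{Dri04}, \cite[Section~5]{BGT13}. A functor $\pi:\cC\to\cD$ is a
\emph{Verdier localization up to direct summands} if
$(\cC/\Ker\pi)^\natural\to\cD$ is an equivalence.

\subsection{AI disclosure}

The results and the text of this paper were produced by an AI system, with
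\cite{SS26} as the starting point. The proofs have not been checked by a human
reader.

\section{Preliminaries}\label{sec:preliminaries}

This section collects elementary facts about duality, strong generators, and
gluing. From here on, $p$ satisfies the hypotheses of Theorem~\ref{thm:main}.

\subsection{Null morphisms}

Fix $d\ge0$ such that $R^ip_*$ vanishes on quasi-coherent sheaves for $i>d$. Then
\[
Rp_*D^{\le b}\subseteq D^{\le b+d},\qquad Rp_*D^{\ge a}\subseteq D^{\ge a}.
\]
By Grothendieck duality, $Rp_*$ has a right adjoint $p^!$ on quasi-coherent
complexes, and $p^!$ maps $D^+(X)$ to $D^+(Y)$
\cite[Duality for Schemes]{Stacks}. Hypothesis~(2) and the projection formula
show that the left adjoint $Lp^*$ is fully faithful. The right adjoint is
therefore fully faithful too, so the counit is an isomorphism:
\begin{equation}\label{eq:counit}
Rp_*p^!M\xrightarrow{\ \sim\ }M .
\end{equation}
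Define an exact endofunctor $N$ of $D^+(Y)$ by the functorial triangle
\begin{equation}\label{eq:N}
N(F)\longrightarrow F\longrightarrow p^!Rp_*F .
\end{equation}
For every $b$, the truncation $\tau^{\le b}N(F)$ lies in $D^b(Y)$.

\begin{definition}
A morphism $f$ in $D^+(Y)$ is \emph{null} if $Rp_*f=0$.
\end{definition}

\begin{lemma}\label{lem:null}
Let $F\in D^+(Y)$ and $b\in\mathbb Z$.
\begin{enumerate}
\item We have $Rp_*N(F)=0$. A morphism to $F$ is null if and only if it factors
through $N(F)\to F$.
\item Let $K\in D^b(Y)\cap D^{\le b}$, and let $B\to B'$ be a morphism in
$D^+(Y)$ with cone in $D^{>b+d}$. Every morphism $K\to B'$ lifts uniquely to
$B$, and the lift of a null morphism is null.
\item The morphism $\tau^{\le b}N(F)\to\tau^{\le b+d}N(F)$ is null.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first assertion follows from \eqref{eq:counit} and the triangle
identities. For $f:K\to F$, the composite $K\to p^!Rp_*F$ is adjoint to $Rp_*f$,
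which gives the second.

(2) Let $Q$ be the cone. The groups $\Hom(K,Q)$ and $\Hom(K,Q[-1])$ vanish for
degree reasons, so lifts exist and are unique. Since $Rp_*K\in D^{\le b+d}$, the
group $\Hom(Rp_*K,Rp_*Q[-1])$ vanishes as well. Hence
$\Hom(Rp_*K,Rp_*B)\to\Hom(Rp_*K,Rp_*B')$ is injective.

(3) This morphism is the lift of the null morphism $\tau^{\le b}N(F)\to N(F)$
along $\tau^{\le b+d}N(F)\to N(F)$. Apply~(2).
\end{proof}

\subsection{Strong generators}

Given classes of objects $\cA$ and $\cB$, let $\cA\star\cB$ consist of the middle
terms of triangles $A\to F\to B$ with $A\in\cA$ and $B\in\cB$. This operation is
associative, and $\cA^{\star\ell}$ denotes its $\ell$-th power. Let $\add(G)$ be
the class of direct summands of finite direct sums of copies of $G$; no shifts
are allowed.

Fix a strong generator $G_0$ of $D^b(Y)$. For $I\subseteq\mathbb Z$, let $\cG_I$
be the class of finite direct sums of objects $G_0[-i]$ with $i\in I$. Strong
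generation means that, for some $\ell$, every object of $D^b(Y)$ is a direct
summand of an object of $\cG_{\mathbb Z}^{\star\ell}$ \cite[Section~2.2]{BV03}. We
need a bound on the shifts that occur. The argument is of a standard kind;
compare \cite[Section~1]{Nee21}.

\begin{lemma}\label{lem:generation}
For any $a\le b$ there is $G\in D^b(Y)$ such that every object of
$D^b(Y)\cap D^{[a,b]}$ is a direct summand of an object of $\add(G)^{\star\ell}$.
\end{lemma}

\begin{proof}
Choose $e\ge0$ with $G_0\in D^{[-e,e]}$, and put $c=2e+1$. We claim that for all
$r\ge0$, all $b$, and all $I$, a morphism $F\to B$ with $F\in D^{\le b}$ and
$B\in\cG_I^{\star r}$ factors through an object of
$\cG_{I'}^{\star r}$, where $I'=I\cap(-\infty,b+rc]$.

For $r=0$ we have $B=0$. For $r>0$, take a triangle $B'\to B\to B''$ with
$B'\in\cG_I^{\star(r-1)}$ and $B''\in\cG_I$. Write $B''=L\oplus L'$, where $L$
collects the summands $G_0[-i]$ with $i\le b+e$. Then $L'\in D^{>b}$, so
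$F\to B''$ factors through $L$. The fiber $F'$ of $F\to L$ lies in $D^{\le b+c}$,
and $F'\to B$ lifts to $B'$. By induction, this lift factors as
$F'\to C'\to B'$ with $C'\in\cG_{I'}^{\star(r-1)}$. Let $C$ be the homotopy
pushout of $F\leftarrow F'\to C'$. Then $F\to B$ factors through $C$, and there
is a triangle $C'\to C\to L$. This proves the claim.

The same argument in the opposite category shows that a morphism $B\to F$ with
$F\in D^{\ge a}$ and $B\in\cG_I^{\star r}$ factors through an object of
$\cG_{I\cap[a-rc,\infty)}^{\star r}$.

Now let $F\in D^{[a,b]}$, and factor its identity through an object of
$\cG_{\mathbb Z}^{\star\ell}$. Apply the claim to the inclusion, and then its dual
to the resulting retraction. The identity of $F$ then factors through an object
of $\cG_J^{\star\ell}$, where $J=[a-\ell c,\,b+\ell c]\cap\mathbb Z$. Take
$G=\bigoplus_{i\in J}G_0[-i]$.
\end{proof}

\subsection{One-point extensions}\label{sec:extensions}

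Let $\cC$ be a category and let $P\in\cC$. Choose a dg model of $\cC$, and freely
adjoin an object $E$ and a closed morphism $P\to E$ of degree zero. The new
morphism complexes are
\[
\RHom(E,E)=\Lambda,\qquad \RHom(F,E)=\RHom(F,P),\qquad \RHom(E,F)=0
\qquad(F\in\cC).
\]
The category $\cC'$ of perfect modules over the result is the \emph{one-point
extension} of $\cC$ along $P$. It has a semiorthogonal decomposition
$\cC'=\langle\cC,E\rangle$. Since $E$ and the arrow were adjoined freely, for
every category $\cE$ we have an equivalence of categories
\begin{equation}\label{eq:free}
\Fun(\cC',\cE)\simeq
\bigl\{(H,V,w)\ \big|\ H\in\Fun(\cC,\cE),\ V\in\cE,\ w:H(P)\to V\bigr\}.
\end{equation}

\begin{lemma}\label{lem:cell}
Let $\psi:K\to M$ be a morphism in $\cC$, and let $\cC'=\langle\cC,E\rangle$ be the
one-point extension along $P=\Cone(\psi)$. Let $Z$ be the cone of the composite
$M\to P\to E$. Then $\Map((\cC'/\langle Z\rangle)^\natural,\cE)$ is naturally the
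space of pairs $(H,h)$, where $H:\cC\to\cE$ is a functor and $h$ is a
nullhomotopy of $H(\psi)$.
\end{lemma}

\begin{proof}
The functor given by $(H,V,w)$ kills $Z$ exactly when the composite
$H(M)\to H(P)\to V$ is invertible. Use this composite to identify $V$ with
$H(M)$. For fixed $H$, the remaining data form the homotopy fiber of
\[
\Map_\cE(H(P),H(M))\longrightarrow\Map_\cE(H(M),H(M))
\]
over the identity. Since $H(P)$ is the cone of $H(\psi)$, this fiber is the space
of nullhomotopies of $H(\psi)$.
\end{proof}

\section{The Localization Argument}\label{sec:argument}

We now show that all null morphisms are consequences of a single one.

\begin{definition}
Let $\varphi$ and $f$ be morphisms in $D^b(Y)$. We say that $\varphi$
\emph{forces} $f$ if $H(\varphi)=0$ implies $H(f)=0$, for every exact functor $H$
from $D^b(Y)$ to a triangulated category.
\end{definition}

\begin{lemma}\label{lem:level}
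Let $G\in D^b(Y)$, $r\ge1$, and $b\in\mathbb Z$. There is a null morphism
$\varphi(G,r,b)$ in $D^b(Y)$ that forces every null morphism $f:K\to F$ with
\[
K\in D^b(Y)\cap D^{\le b},\qquad F\in\add(G)^{\star r}.
\]
\end{lemma}

\begin{proof}
We use induction on $r$, for all $G$ and $b$ at once. Put $m=b+d$.

For $r=1$, take
\begin{equation}\label{eq:basic}
\varphi(G,1,b):\ \tau^{\le b}N(G)\longrightarrow\tau^{\le m}N(G),
\end{equation}
which is null by Lemma~\ref{lem:null}(3). A functor killing it also kills
$\tau^{\le b}N(G)\to G$. By additivity it kills $\tau^{\le b}N(F)\to F$ for every
$F\in\add(G)$. By Lemma~\ref{lem:null}(1), $f$ factors through this last
morphism.

For $r>1$, take
\[
\varphi(G,r,b)=\varphi(G,r-1,m+1)\oplus\varphi\bigl(\tau^{\le m}N(G),1,b\bigr),
\]
and let $H$ be an exact functor killing it. Given $f:K\to F$ as in the statement,
choose a triangle $F_1\to F\to F_2$ with $F_1\in\add(G)^{\star(r-1)}$ and
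$F_2\in\add(G)$. Set
\[
K_1=\tau^{\le m+1}N(F_1),\qquad K_2=\tau^{\le m}N(F_2).
\]
Since $K_2[-1]\in D^{\le m+1}$, the composite $K_2[-1]\to N(F_2)[-1]\to N(F_1)$
factors through $K_1$. Let $B$ be the cone of the resulting morphism
$K_2[-1]\to K_1$. We obtain a morphism of triangles
\[
\begin{array}{ccccc}
K_1&\longrightarrow&B&\longrightarrow&K_2\\
\big\downarrow&&\big\downarrow&&\big\downarrow\\
N(F_1)&\longrightarrow&N(F)&\longrightarrow&N(F_2).
\end{array}
\]
The top row lies in $D^b(Y)$. The cone of $B\to N(F)$ is an extension of
$\tau^{>m}N(F_2)$ by $\tau^{>m+1}N(F_1)$, so it lies in $D^{>b+d}$.

By Lemma~\ref{lem:null}(1), $f$ lifts to a morphism $K\to N(F)$, which is null
because $Rp_*N(F)=0$. By Lemma~\ref{lem:null}(2), it lifts further to a null
morphism $g:K\to B$. The composite $K\to B\to K_2$ is null, and
$K_2\in\add(\tau^{\le m}N(G))$. The second summand of $\varphi(G,r,b)$ therefore
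forces this composite. Hence $H(g)$ factors through $H(K_1)\to H(B)$, and $H(f)$
factors as
\[
H(K)\longrightarrow H(K_1)\longrightarrow H(F_1)\longrightarrow H(F).
\]
The middle arrow is the image under $H$ of $K_1\to N(F_1)\to F_1$. This morphism
is null and $K_1\in D^{\le m+1}$, so the first summand of $\varphi(G,r,b)$ forces
it. Thus $H(f)=0$.
\end{proof}

The lemma controls morphisms in a fixed range of degrees. The next argument
shows that one such range is enough.

\begin{proposition}\label{prop:one-morphism}
There is a null morphism $\varphi$ in $D^b(Y)$ that forces every null morphism in
$D^b(Y)$.
\end{proposition}

\begin{proof}
Let $G$ be given by Lemma~\ref{lem:generation} for the interval $[0,d]$, and put
$\varphi=\varphi(G,\ell,0)$. Let $H$ be an exact functor with $H(\varphi)=0$. Let
$f:K\to F$ be a null morphism in $D^b(Y)$, and choose $a\le b$ with
$K\in D^{\le b}$ and $F\in D^{\ge a}$. We prove that $H(f)=0$ by induction on
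$b-a$.

\emph{The case $b=a$.} After a shift, $a=b=0$. By Lemma~\ref{lem:null}(2), $f$
lifts to a null morphism $K\to\tau^{\le d}F$. The target lies in $D^{[0,d]}$, so
it admits a split monomorphism to an object of $\add(G)^{\star\ell}$. By
Lemma~\ref{lem:level}, $H$ kills the composite of the lift with this
monomorphism. Hence it kills the lift, and therefore $f$.

\emph{The case $b>a$.} Put $T=\tau^{>a}N(F)$, and let $F'\in D^b(Y)$ be the cone
of $\tau^{\le a}N(F)\to F$. There is a morphism of triangles
\[
\begin{array}{ccccc}
\tau^{\le a}N(F)&\longrightarrow&N(F)&\longrightarrow&T\\
\big\|&&\big\downarrow&&\big\downarrow\\
\tau^{\le a}N(F)&\longrightarrow&F&\longrightarrow&F'.
\end{array}
\]
The first arrow of the bottom row is null, so $H$ kills it by the previous case.
Thus $H(F)\to H(F')$ is a split monomorphism, and it suffices to show that $H$
kills $K\to F\to F'$.

Lift $f$ to $N(F)$. The composite $K\to N(F)\to T$ is null. By
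Lemma~\ref{lem:null}(2), it lifts to a null morphism
\[
K\longrightarrow\tau^{\le b+d}T ,
\]
whose target lies in $D^b(Y)\cap D^{\ge a+1}$. By induction, $H$ kills this
morphism. The diagram shows that $K\to F\to F'$ factors through it.
\end{proof}

Fix $\varphi$ as in this proof. It gives a universal property for $D^b(X)$.

\begin{proposition}\label{prop:universal}
For every category $\cE$, composition with $Rp_*$ is a fully faithful functor
\[
\Fun(D^b(X),\cE)\longrightarrow\Fun(D^b(Y),\cE).
\]
Its essential image consists of the functors $H$ with $H(\varphi)=0$.
\end{proposition}

\begin{proof}
For $M\in D^b(X)$, the isomorphism \eqref{eq:counit} gives morphisms
\begin{equation}\label{eq:approximation}
Rp_*\tau^{\le n}p^!M\longrightarrow M
\end{equation}
with cone in $D^{>n}$. For $n\gg0$ there are no nonzero morphisms from $M$ to
this cone, so $M$ is a direct summand of an object of $Rp_*D^b(Y)$.

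Let $L:\Ind D^b(Y)\to\Ind D^b(X)$ be the extension of $Rp_*$ to ind-objects. It
preserves compact objects, so its right adjoint $R$ preserves colimits and is
$\Lambda$-linear. The restricted Yoneda functor $D^+(Y)\to\Ind D^b(Y)$ is exact
and sends $B$ to $\colim_n\tau^{\le n}B$. By adjunction,
\[
R(M)=\colim_n\tau^{\le n}p^!M\qquad(M\in D^b(X)).
\]
The counit $LR(M)\to M$ is the colimit of the morphisms
\eqref{eq:approximation}. For any $M'\in D^b(X)$, these induce bijections on
$\Hom(M',-)$ once $n\gg0$. So the counit is invertible on $D^b(X)$, and hence on
all ind-objects. Thus $R$ is fully faithful and $L$ is a Bousfield localization.

It follows that composition with $L$ is fully faithful on colimit-preserving
functors to $\Ind\cE$. Its image consists of the functors that invert the unit
$F\to RL(F)$ for all $F$, and it suffices to test $F\in D^b(Y)$. This proves the
first assertion.

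A functor factoring through $Rp_*$ kills $\varphi$, because $\varphi$ is null.
Conversely, suppose that $H(\varphi)=0$, and let $F\in D^b(Y)$. By \eqref{eq:N},
the fiber of $F\to RL(F)$ is $\colim_n\tau^{\le n}N(F)$. By
Lemma~\ref{lem:null}(3) and Proposition~\ref{prop:one-morphism}, $H$ kills every
transition morphism $\tau^{\le n}N(F)\to\tau^{\le n+d}N(F)$. Hence $\Ind H$ kills
this fiber and factors through $L$. The induced functor
$\Ind D^b(X)\to\Ind\cE$ takes $D^b(X)$ into $\cE$, because every object of
$D^b(X)$ is a summand of a pushforward and $\cE$ is idempotent complete.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\varphi:K\to M$, and fix a nullhomotopy $h_X$ of $Rp_*\varphi$.

\emph{The first exceptional object.}
Apply Lemma~\ref{lem:cell} to $\varphi$. We obtain
\[
\cC_1=\langle D^b(Y),E_1\rangle,\qquad Z_1=\Cone(M\to E_1),\qquad
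q:\cC_1\longrightarrow\cB_1:=(\cC_1/\langle Z_1\rangle)^\natural ,
\]
together with a universal nullhomotopy $h_1$ of $q(\varphi)$. By
Proposition~\ref{prop:universal}, there are a functor $i:D^b(X)\to\cB_1$ and an
isomorphism $q|_{D^b(Y)}\simeq i\circ Rp_*$, which we fix.

\emph{The second exceptional object.}
The morphism $q(\varphi)$ now has two nullhomotopies, $h_1$ and $i(h_X)$. Their
difference is a morphism
\[
\theta=h_1-i(h_X):\ q(K)[1]\longrightarrow q(M).
\]
Represent $\theta$ by a roof
\[
K[1]\xleftarrow{\ t\ }K'\xrightarrow{\ \psi\ }M
\]
in $\cC_1$, with $\Cone(t)\in\langle Z_1\rangle$, and fix a homotopy
$q(\psi)\simeq\theta\circ q(t)$. Apply Lemma~\ref{lem:cell} to $\psi$, and set
\[
\cC=\langle\cC_1,E_2\rangle,\qquad Z_2=\Cone(M\to E_2),\qquad
\cB_2=(\cC/\langle Z_1,Z_2\rangle)^\natural .
\]
The inclusion $\cC_1\subseteq\cC$ induces a functor $u:\cB_1\to\cB_2$. By
Lemma~\ref{lem:cell}, a functor $\cB_2\to\cE$ amounts to a functor
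$\Phi:\cB_1\to\cE$ with a nullhomotopy of $\Phi q(\psi)$. As $q(t)$ is
invertible, the latter amounts to a nullhomotopy of $\Phi(\theta)$, that is, to
a path from $\Phi(h_1)$ to $\Phi i(h_X)$.

\emph{Identification of the quotient.}
We claim that $u\circ i:D^b(X)\to\cB_2$ is an equivalence. By the Yoneda lemma,
it is enough to show that for every category $\cE$ the composite
\[
\Map(\cB_2,\cE)\xrightarrow{\ u^*\ }\Map(\cB_1,\cE)
\xrightarrow{\ i^*\ }\Map(D^b(X),\cE)
\]
has contractible homotopy fibers. Fix $\Psi:D^b(X)\to\cE$, and let $\mathcal H$
be the space of nullhomotopies of $\Psi(Rp_*\varphi)$.

By Proposition~\ref{prop:universal}, the map
$\Map(D^b(X),\cE)\to\Map(D^b(Y),\cE)$ is an inclusion of connected components.
The fiber of $i^*$ over $\Psi$ therefore equals the fiber of
$\Map(\cB_1,\cE)\to\Map(D^b(Y),\cE)$ over $\Psi\circ Rp_*$. By
Lemma~\ref{lem:cell}, the assignment $\Phi\mapsto\Phi(h_1)$ identifies this fiber
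with $\mathcal H$. On this fiber $\Phi i$ is identified with $\Psi$, so
$\Phi i(h_X)$ is the fixed point $\Psi(h_X)\in\mathcal H$.

By the preceding step, the fiber of $i^*u^*$ over $\Psi$ is thus the space of
pairs consisting of a point $h\in\mathcal H$ and a path from $h$ to $\Psi(h_X)$.
This space is contractible, which proves the claim.

Let $\pi$ be the quotient functor $\cC\to\cB_2$ followed by the inverse of
$u\circ i$. It is a Verdier localization up to direct summands, and its kernel is
the thick subcategory generated by $Z_1$ and $Z_2$. Its restriction to $D^b(Y)$
is $(ui)^{-1}\circ ui\circ Rp_*\simeq Rp_*$.
\end{proof}

\begin{remark}\label{rem:support}
Suppose that $p$ is an isomorphism over the complement of a closed set
$S\subseteq X$. On bounded below complexes, $p^!$ commutes with restriction to
open subsets of $X$, so every $N(F)$ is supported on $p^{-1}(S)$. The morphism
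$\varphi:K\to M$ is a finite sum of morphisms of the form \eqref{eq:basic}, so
$K$ and $M$ are supported there as well. The object $K'$ lies in the thick
subcategory generated by $K$, $M$, and $E_1$. Hence $E_1$ and $E_2$ are orthogonal
on both sides to every object of $D^b(Y)$ whose support misses $p^{-1}(S)$.
Their images $\pi(E_1)\simeq\pi(E_2)\simeq Rp_*M$ are supported on $S$.
\end{remark}

We next deduce the statement for rational singularities.

\begin{proof}[Proof of Corollary~\ref{cor:rational}]
Apply Theorem~\ref{thm:main} with $\Lambda=k$. The functor
$\cC/\Ker(\pi)\to D^b(X)$ is fully faithful, so its essential image is a
triangulated subcategory containing $Rp_*D^b(Y)$. For a resolution of a
quasi-projective variety with rational singularities in characteristic zero,
$Rp_*D^b(Y)$ generates $D^b(X)$ under shifts and cones alone
\cite[Theorem~1.2]{MS23}. Hence this functor is an equivalence.

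A gluing of two smooth categories along a perfect bimodule is smooth
\cite[Theorem~3.24]{LS14}. The category $D^b(Y)$ is smooth, and each one-point
extension is a gluing along a representable module, so $\cC$ is smooth. The
formulas for the morphism complexes in Section~\ref{sec:extensions} show that
$\cC$ is proper when $Y$ is.
\end{proof}

It remains to compare the theorem with the original conjecture.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Take $\varphi$ from Proposition~\ref{prop:one-morphism}.

\emph{Equivalence of (1) and (2).}
If (1) holds, then $\varphi$ vanishes in $D^b(Y)/\Ker(Rp_*)$, so it factors
through an object of the kernel. Conversely, suppose that $\varphi$ factors
through $Z\in\Ker(Rp_*)$. A functor that kills $Z$ kills $\varphi$. A functor that
kills $\varphi$ factors through $Rp_*$ by Proposition~\ref{prop:universal}, and so
kills $Z$. Thus $(D^b(Y)/\langle Z\rangle)^\natural$ and $D^b(X)$ have the same
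universal property under $D^b(Y)$. This gives (1) and shows that $Z$ generates
the kernel.

\emph{(1) implies (3).}
Take the one-point extension along $P=0$, and send $E$ to zero.

\emph{(3) implies (2).}
Let $\Lambda=k$ be a field. Let $\cC'=\langle D^b(Y),E\rangle$ be the one-point
extension along an object $P$, and let the localization $\pi:\cC'\to D^b(X)$
correspond to $(Rp_*,V,w)$ under \eqref{eq:free}. Put $W=\Cone(w)$.

Composition with $\pi$ is fully faithful on functor categories, since $\pi$ is a
localization up to direct summands. So is composition with $Rp_*$, by
Proposition~\ref{prop:universal}. For any functors
$\Psi,\Psi':D^b(X)\to\cE$, the restriction map
\[
\RHom(\Psi\pi,\Psi'\pi)\longrightarrow\RHom(\Psi Rp_*,\Psi'Rp_*)
\]
is therefore an isomorphism. By \eqref{eq:free}, its fiber is
$\RHom_\cE(\Psi(W),\Psi'(V))$, so this complex vanishes.

Take $\Psi=\RHom(W,-)$ and $\Psi'=\RHom(V,-)$, with values in a small thick
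subcategory $\cE$ of the unbounded derived category of $k$-vector spaces. Two
nonzero objects of that category have nonzero $\RHom$. We conclude that $V=0$ or
$W=0$.

Define $\rho:\cC'\to D^b(Y)$ by the triple $(\mathrm{id},0,0)$ if $V=0$, and by
$(\mathrm{id},P,\mathrm{id}_P)$ otherwise. In both cases $\rho$ is the identity
on $D^b(Y)$ and $\pi\simeq Rp_*\circ\rho$. Since $\pi(\varphi)=0$, the morphism
$\varphi$ factors through some $Z'\in\Ker(\pi)$. Applying $\rho$, we see that it
factors through $\rho(Z')\in\Ker(Rp_*)$.
\end{proof}

\end{document}
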